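# The exact denominator of Lusztig's asymptotic affine Hecke algebra

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dawydiak proved that the coefficients of the basis elements $t_w$ of the asymptotic Hecke algebra, expanded in the standard basis of the affine Hecke algebra, have denominators dividing some power of the Poincaré polynomial of the finite Weyl group. We show that the first power suffices, which is optimal. For unequal parameters satisfying Lusztig's properties P1–P15, we show that the least common denominator is the least common multiple of the Schur elements of the finite parabolic subalgebras. In type $\tilde A$ we find the exact denominator of every two-sided cell.

## 1. Introduction

### 1.1. Setting

Let $W=X\rtimes W_0$ be the affine Weyl group of a reduced root system, with coroot lattice $X$, simple reflections $S$ and length function $\ell$. Let $L$ be a weight function with $L(s)\in\mathbb Z_{>0}$ for $s\in S$. The case of *equal parameters* is $L=\ell$. Put
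$$A=\mathbb C[v^{\pm1}],\qquad K=\mathbb C(v),\qquad q=v^2,\qquad P(q)=\sum_{w\in W_0}q^{\ell(w)}.$$
The Hecke algebra $H$ has $A$-basis $T_x$ $(x\in W)$, with $(T_s-v^{L(s)})(T_s+v^{-L(s)})=0$.

We assume throughout the properties P1–P15 of [L3, 14.2], under which the asymptotic algebra $J=\bigoplus_w\mathbb Ct_w$ is constructed. They are theorems for equal parameters and in the quasi-split case [L3, Ch. 15–16], and for all parameters in ranks 1 and 2 (see [GuP]). **For equal parameters, all our results are therefore unconditional.**

Lusztig's homomorphism $\phi:H\to J\otimes A$ becomes invertible after $v^{-1}$-adic completion. Write
$$\phi^{-1}(t_w)=\sum_{x\in W}a_{x,w}T_x,\qquad a_{x,w}\in\mathbb Z((v^{-1})).$$
Up to signs and powers of $v$, these are the coefficients studied in [D1]. For an extended affine Weyl group $W\rtimes\Omega$ one has $\phi^{-1}(t_{wg})=\phi^{-1}(t_w)T_g$ for $g\in\Omega$. So our results on denominators also hold for extended groups.

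### 1.2. Previous results

For equal parameters, Dawydiak [D1] proved that the $a_{x,w}$ are rational functions and that $P(q)^Na_{x,w}\in A$ for some unspecified $N$ depending on $W$. He also showed that the denominator is $P(q)$ on the lowest two-sided cell. His proof uses the Plancherel formula, the work of Braverman–Kazhdan [BK], and the theorem of Bezrukavnikov–Dawydiak–Dobrovolska [BDD] that $\phi$ is surjective on cocentres once $P(q)$ is inverted. Unequal parameters are left open there.

Later work gives formulas in the lowest cell, and for $a_{1,w}$ in certain cells of $\mathrm{GL}_n$ [D2, D3]. To my knowledge the bound $P(q)^N$, which is the one quoted in [D3, D4], has remained the best general result.

### 1.3. New results

Let $\tau(h)$ be the coefficient of $T_1$ in $h$. It is a trace, and $\tau(T_xT_y)=\delta_{xy,1}$.

If $I\subset S$ generates a finite group $W_I$, then $H_I\otimes_AK$ is split semisimple, and
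$$\tau|_{H_I}=\sum_\chi \chi/\mathsf s_\chi ,$$
summed over its irreducible characters. Up to a unit of $A$, each *Schur element* $\mathsf s_\chi$ is a product of cyclotomic polynomials in $v$, and $\mathsf s_\chi(1)\ne0$ [GP, Ch. 7–11]. Let $\Delta\in\mathbb Z[v]$ be the least common multiple of these products, over all $I$ and $\chi$.

**Theorem A.** *For all $x,w\in W$ we have $\Delta\, a_{x,w}\in\mathbb Z[v^{\pm1}]$, and the $a_{x,w}$ generate the $A$-module $\Delta^{-1}A$. For equal parameters $\Delta=P(q)$. In that case*
$$P(q)\,a_{x,w}\in\mathbb Z[v^{\pm1}]\quad\text{for all }x,w,$$
*and no proper divisor of $P(q)$ has this property.*

For an algebra $B$, write $B_\natural=B/[B,B]$ for its cocentre. A subscript $\zeta\in\mathbb C^\times$ denotes specialization at $v=\zeta$. For a $J$-module $E$, let $E_\zeta$ be its pullback along $\phi_\zeta:H_\zeta\to J$. Modules over $J$ and $H_\zeta$ are understood to be finite-dimensional.

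**Theorem B.**

1. *The map $\phi_\natural:H_\natural\to J_\natural\otimes A$ is injective, and the annihilator of its cokernel is $\Delta A$.*
2. *The map $(H_\zeta)_\natural\to J_\natural$ is bijective if $\Delta(\zeta)\ne0$, and is not surjective if $\Delta(\zeta)=0$.*
3. *If $\Delta(\zeta)\neq0$, then $E_\zeta$ has a unique simple quotient for each simple $J$-module $E$. This gives a bijection between the simple modules of $J$ and of $H_\zeta$.*

The exact annihilator in (1) is new for all parameters. For equal parameters, (3) is Xi's theorem [X2], and [BDD] proves surjectivity in (2), with bijectivity away from roots of unity. I claim no novelty for injectivity, which is a density theorem. For such theorems see [CH], and He's recent description of the kernel of the trace map for arbitrary nonzero parameters [He].

Now let $W$ have type $\tilde A_{n-1}$, with $L=\ell$. For a partition $\lambda=(\lambda_1,\dots,\lambda_l)$ of $n$, let $\mathbf c_\lambda$ be the two-sided cell attached to the unipotent class of Jordan type $\lambda$. For $B\subset\{1,\dots,l\}$ put $\lambda(B)=\sum_{i\in B}\lambda_i$. Let $p_m(\lambda)$ be the largest number of pairwise disjoint nonempty sets $B$ with $m\mid\lambda(B)$. Write $\Phi_m$ for the $m$-th cyclotomic polynomial.

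**Theorem C.** *The least common denominator of the $a_{x,w}$ with $x\in W$ and $w\in\mathbf c_\lambda$ is*
$$\prod_{m\ge2}\Phi_m(q)^{p_m(\lambda)}.$$

As a consequence we prove, for $\mathrm{GL}_n$, the conjecture of [D1] on simple modules at roots of $P$ (Corollary 6.1). We do not determine the denominators of individual cells in other types.

The proofs of Theorems A and B use no harmonic analysis. We lift each conjugacy class of $W$ to an element of $\Delta^{-1}H$, a power of which is conjugate to a Bernstein element. A growth estimate for eigenvalues then shows that these lifts give a basis of $J_\natural\otimes\mathbb C[v^{-1}]$.

## 2. Preliminaries

### 2.1. The algebra $J$

We use the notation of [L3]. The Kazhdan–Lusztig basis is $c_w\in T_w+\sum_y v^{-1}\mathbb Z[v^{-1}]T_y$, and
$$c_xc_y=\sum_z h_{x,y,z}c_z,\qquad h_{x,y,z}=\gamma_{x,y,z^{-1}}v^{\mathbf a(z)}+\text{lower terms},\qquad t_xt_y=\sum_z\gamma_{x,y,z^{-1}}t_z.$$
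The unit of $J$ is $\sum_{d\in\mathcal D}n_dt_d$, where $n_d=\pm1$, and
$$\phi(c_x)=\sum_{d\in\mathcal D}\ \sum_{\mathbf a(z)=\mathbf a(d)}n_d\,h_{x,d,z}\,t_z.$$
This differs from [L3, 18.9] only by the involution $\dagger$ and sign changes $t_w\mapsto\pm t_w$. The $h_{x,y,z}$ are invariant under $v\mapsto v^{-1}$, so $\phi$ intertwines the bar involution of $H$ with $v\mapsto v^{-1}$.

We need the following facts from [L3, Ch. 13, 14, 18].

* **(J1)** The structure constants of $H$ in the basis $T_x$ have bounded degree. The function $\mathbf a$ is bounded, and $\mathcal D$ is finite.
* **(J2)** The span $H^{\ge i}$ of the $c_w$ with $\mathbf a(w)\ge i$ is a two-sided ideal. The algebra $J$ is the direct sum of the ideals $J_{\mathbf c}$ spanned by the two-sided cells, hence also of the ideals $J^i=\operatorname{span}\{t_w:\mathbf a(w)=i\}$.
* **(J3)** Identify $H^i=H^{\ge i}/H^{\ge i+1}$ with $J^i\otimes A$ by $c_w\leftrightarrow t_w$. Then $h\in H$ acts on the left as multiplication by $\phi(h)$, and the right action of $H$ commutes with left multiplication by $J$.

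For a Laurent series in $v^{-1}$ with coefficients in a vector space, $\deg$ denotes the largest exponent of $v$. By (J1), $\hat H=(\bigoplus_x\mathbb CT_x)((v^{-1}))$ is an algebra containing $H_K=H\otimes_AK$. Moreover $\phi$ extends to a homomorphism $\hat H\to J((v^{-1}))$ that raises degrees by a bounded amount.

This extension is bijective, by the argument of [L1, II]. Indeed, compose it with the linear isomorphism $J((v^{-1}))\to\hat H$ given by $t_x\mapsto v^{-\mathbf a(x)}c_x$. The composite is triangular for the finite decomposition $\bigoplus_iJ^i((v^{-1}))$, and each diagonal block is the identity plus a degree-lowering map. This works over $\mathbb Z$, so $a_{x,w}\in\mathbb Z((v^{-1}))$.

Put $\sigma=\tau\circ\phi^{-1}$, a trace on $J((v^{-1}))$. Then $a_{x,w}=\sigma(t_w\phi(T_{x^{-1}}))$. Hence, for each two-sided cell $\mathbf c$,
$$\sum_{x\in W,\ w\in\mathbf c}A\,a_{x,w}=\sigma(J_{\mathbf c}\otimes A).\tag{1}$$

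### 2.2. Modules

In this subsection, modules may be taken over any algebraically closed field containing $\mathbb C$.

For a simple $H_\zeta$-module $M$, let $\mathbf a(M)$ be the largest $i$ with $H^{\ge i}M\ne0$. For a simple $J$-module $E$, let $\mathbf a(E)$ be the unique $i$ with $J^iE\neq0$. Then $H^{\geq \mathbf a(E)+1}E_\zeta=0$. Call $E$ *good at $\zeta$* if $H^{\ge\mathbf a(E)}E_\zeta\ne0$.

The next lemma follows arguments of Lusztig [L1, III] and Xi [X2].

**Lemma 2.1.**

(a) *The character of a simple $H_\zeta$-module $M$ is an integer combination of characters of modules $E_\zeta$, where $E$ is simple, $\mathbf a(E)\le\mathbf a(M)$, and $E_\zeta$ has the same central character as $M$.*

(b) *If $E$ is good at $\zeta$, then $E_\zeta$ has a unique simple quotient $M(E)$, and $\mathbf a(M(E))=\mathbf a(E)$. The map $E\mapsto M(E)$ is a bijection from good simple $J$-modules to simple $H_\zeta$-modules.*

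*Proof.* (a) Put $i=\mathbf a(M)$ and $\tilde M=H^i\otimes_HM$. This space is finite-dimensional because $H$ is Noetherian. By (J3) it is a $J^i$-module whose pullback is its natural $H_\zeta$-module structure. It has the central character of $M$.

The multiplication map $\tilde M\to M$ is onto. Its kernel is killed by $H^{\ge i}$, since for $h\in H^{\geq i}$ we have
$$h\sum_j h_j\otimes m_j=h\otimes\sum_j h_jm_j.$$
Induction on $i$ proves (a).

(b) Let $i=\mathbf a(E)$. The map $H^i\to J^i\otimes A$ induced by $\phi$ is right multiplication by $\sum_{d\in\mathcal D,\,\mathbf a(d)=i}n_dc_d$. By (J3) it is left $J$-linear. So for $m\in E$, the space $H^{\ge i}m$ is a $J$-submodule, and equals $0$ or $E$.

It follows that $\{m:H^{\ge i}m=0\}$ is the unique maximal submodule of $E_\zeta$. The quotient $M=M(E)$ has $\mathbf a(M)=i$, and multiplication gives a $J$-linear surjection $\tilde M\to E$.

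For any simple $M$ with $\mathbf a(M)=i$, the proof of (a) shows that $\tilde M_\zeta$ has exactly one composition factor with $\mathbf a$-value $i$, namely $M$. So $\tilde M$ has exactly one good composition factor. Sending $M$ to this factor inverts $E\mapsto M(E)$. ∎

### 2.3. Finite parabolic subalgebras

Let $W_I$ be finite. By P12 its $\mathbf a$-function is the restriction of that of $W$, and it inherits P1–P15. So there is a homomorphism $\phi_I:H_I\to J_I\otimes A$, compatible with all $L$-preserving automorphisms of $(W_I,I)$. Its specialization $\phi_{I,1}:\mathbb CW_I\to J_I$ is an isomorphism [L3, 20.1]. Define
$$\psi_I=\phi_I^{-1}\circ\phi_{I,1}:\mathbb CW_I\to H_I\otimes_AK.$$
This homomorphism is regular at $v=1$ and specializes there to the identity. It extends to Lusztig's isomorphism $KW_I\cong H_I\otimes_AK$.

The irreducible characters of $H_I\otimes_A K$ are $\chi_E=\operatorname{tr}(\phi_I(\cdot),E)$, for $E$ a simple $J_I$-module. For $j\in J_I$, the coefficient of $T_y$ in $\phi_I^{-1}(j)$ is therefore
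$$\sum_E\operatorname{tr}\big(j\,\phi_I(T_{y^{-1}}),E\big)/\mathsf s_{\chi_E}.$$
Hence
$$\psi_I(\mathbb CW_I)\subset\Delta^{-1}H_I.\tag{2}$$

### 2.4. Lifting conjugacy classes

Give $V=X\otimes\mathbb R$ a $W_0$-invariant inner product that is rational on $X$. Write $e^\mu\in W$ for translation by $\mu\in X$. The Bernstein elements satisfy $\theta_\mu\theta_{\mu'}=\theta_{\mu+\mu'}$, and $\theta_\mu=T_{e^\mu}$ for dominant $\mu$.

The *Newton vector* $\nu_w\in V$ is defined by $w^n=e^{n\nu_w}$ for sufficiently divisible $n$. It is fixed by the linear part of $w$. Its norm depends only on the conjugacy class $O$ of $w$, and we denote this norm by $r_O$.

Call $(I,u,x)$ a *standard triple* if:

* $W_I$ is finite and $u\in W_I$;
* $x$ is the shortest element of $W_Ix$, and $xIx^{-1}=I$;
* $\ell(x^n)=n\ell(x)$ for all $n\ge1$.

We use the following result of He and Nie [HN].

**(HN)** *Every conjugacy class $O$ of $W$ contains an element of minimal length of the form $w_O=ux$, with $(I,u,x)$ a standard triple. The elements $T_{w_O}$, one for each class, span $H_\natural$.*

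The second assertion holds for every $L$. It follows by induction on length from their theorem that every element can be brought to minimal length by simple conjugations that do not increase length, and that the minimal length elements of a class are strongly conjugate.

**Lemma 2.2.** *Let $(I,u,x)$ be a standard triple and put $b=\psi_I(u)T_x$. Let $\nu$ be the dominant vector in $W_0\nu_x$. Then $\nu_{ux}=\nu_x$, and $b^n$ is conjugate to $\theta_{n\nu}$ for some $n\ge1$.*

*Proof.* For $s\in I$ we have $T_xT_sT_x^{-1}=T_{xsx^{-1}}$. Hence $T_x\psi_I(u')T_x^{-1}=\psi_I(xu'x^{-1})$ for $u'\in W_I$.

Since $W_I$ is finite, for sufficiently divisible $n$ we have
$$u\,(xux^{-1})\cdots(x^{n-1}ux^{1-n})=1.$$
Thus $(ux)^n=x^n=e^{n\nu_x}$ and $b^n=T_x^n=T_{e^{n\nu_x}}$. Finally, for $y\in W_0$ and $\mu$ dominant, additivity of lengths gives $T_y\theta_\mu=T_{ye^\mu}=T_{e^{y\mu}}T_y$. ∎

Fix a triple as in (HN) for each $O$, and put
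$$b_O=\psi_I(u)T_x.$$
By (2), $b_O\in\Delta^{-1}H$, and $b_O$ specializes to $w_O$ at $v=1$. Since $\ell(x)=\ell(e^{n\nu_x})/n$ is at most a constant times $r_O$, only finitely many classes have $r_O$ below a given bound.

## 3. The weights of a $J$-module

Let $k=\bigcup_n\mathbb C((\epsilon^{1/n}))$. This field is algebraically closed. Give it the non-archimedean absolute value that is trivial on $\mathbb C$ and has $\log|\epsilon|=-1$. Let $\mathbb K$ be an algebraic closure of $k(v)$, and fix in it compatible powers $v^a$ for $a\in\mathbb Q$.

A *test module* is a nonzero finite-dimensional $J\otimes k$-module $E$. Through $\phi$, the algebra $H_K$ acts on $E_v=E\otimes_k\mathbb K$. A *weight* of $E_v$ is a homomorphism $\omega:X\to\mathbb K^\times$ by which the $\theta_\mu$ act on a common eigenvector. Let $V_\omega\subset V$ be the span of the coroots $\beta$ with $\omega(\beta)\in\pm v^{\mathbb Z}$.

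**Proposition 3.1.** *Every weight of $E_v$ has the form*
$$\omega(\mu)=\omega_1(\mu)\,v^{(\eta,\mu)},$$
*with $\omega_1:X\to k^\times$ a homomorphism and $\eta\in X\otimes\mathbb Q$. Define $\xi\in V$ by $\log|\omega_1(\mu)|=(\xi,\mu)$. Then*
$$\eta\in V_\omega,\qquad \xi\in V_\omega^\perp,\qquad(\eta,\mu)\le0\ \text{ for all dominant }\mu\in V.$$

*Proof.* **Step 1.** Let $\beta$ be a simple coroot, with reflection $s$, such that $\omega(\beta)\notin\pm v^{\mathbb Z}$. We show that $s\omega$ is a weight.

The Bernstein–Lusztig relation [L2, 3.6] reads
$$\theta_\mu T_s-T_s\theta_{s\mu}=\frac{(v^a-v^{-a})+(v^{a'}-v^{-a'})\theta_{-\beta}}{1-\theta_{-2\beta}}\,(\theta_\mu-\theta_{s\mu}),$$
where $a=L(s)$ and $a'$ is an integer. Let $g\in\mathbb K$ be the value of the fraction at $\omega$. If $m$ is an eigenvector of weight $\omega$, then $(T_s-g)m$ is zero or has weight $s\omega$.

If it were zero, then $g\in\{v^a,-v^{-a}\}$. Solving these two quadratic equations gives
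$$\omega(-\beta)\in\{v^{\pm(a+a')},\,-v^{\pm(a-a')}\},$$
contrary to hypothesis.

**Step 2.** Extend the valuation $-\deg$ from $k(v)$ to $\mathbb K$, and define $\eta$ by $(\eta,\mu)=\deg\omega(\mu)$. For dominant $\mu\in X$, the elements $\theta_\mu^n=T_{e^{n\mu}}$ act by matrices whose degrees are bounded independently of $n$. Hence $(\eta,\mu)\le0$. This inequality extends to all dominant $\mu\in V$, and it holds for every weight.

Let $y\in V_\omega^\perp$. If $(y,\beta)<0$ for a simple coroot $\beta$, then $\beta\notin V_\omega$. By Step 1 we may replace $(\omega,y)$ by $(s\omega,sy)$. This preserves both the condition $y\perp V_\omega$ and the number $(\eta,y)$. After finitely many such steps $y$ is dominant, so $(\eta,y)\le0$. The same applies to $-y$. Therefore $\eta\in V_\omega$.

**Step 3.** Let $\mu\in X\cap V_\omega^\perp$. By Step 2, the algebraic function $\omega(\mu)$ is a unit at every place above $v=\infty$.

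For dominant $\mu'$, the elements $\theta_{\mu'}^{-n}=\overline{T_{e^{-n\mu'}}}$ act by matrices with poles of bounded order at $v=0$. So the argument of Step 2 also shows that $\omega(\mu)$ is a unit at every place above $v=0$.

It has no other poles, since $\theta_\mu$ acts by a matrix over $k[v^{\pm1}]$. Hence $\omega(\mu)\in k^\times$.

Now put $\omega_1(\mu)=\omega(\mu)v^{-(\eta,\mu)}$ for all $\mu\in X$. This homomorphism takes values in $k^\times$ on $X\cap V_\omega^\perp$, and values $\pm1$ on the coroots defining $V_\omega$. Together these generate a subgroup of finite index in $X$. Since $k$ is algebraically closed, $\omega_1(X)\subset k^\times$. The values $\pm1$ give $\xi\perp V_\omega$. ∎

Counting weights with multiplicity, we have
$$\operatorname{tr}(\theta_\mu,E_v)=\sum_\omega\omega_1(\mu)v^{(\eta,\mu)}.$$
Setting $v=1$ shows that the $\omega_1$ are exactly the weights of $X$ on the $W$-module $E_1$. So the number
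$$\rho(E)=\max_\omega\|\xi\|$$
can be read off from $E_1$.

## 4. A basis of the cocentre

Let $J_{\rm null}\supset[J,J]$ be the space of elements of $J$ with trace zero on every test module, and put $F=J/J_{\rm null}$. We shall see that $F=J_\natural$. For $f\in F$, write $f(E)\in k$ for its trace on $E$. For $r\ge0$, define
$$F_r=\{f:\log|f(E)|\le r\rho(E)\text{ for all test modules }E\}.$$
By the ultrametric inequality these are $\mathbb C$-subspaces. Put $F_{<r}=\bigcup_{0\le r'<r}F_{r'}$ for $r>0$, and $F_{<0}=0$.

Let $\Theta:(H_K)_\natural\to F\otimes K\subset F((v^{-1}))$ be the map induced by $\phi$.

**Lemma 4.1.** *Let $(I,u,x)$ be a standard triple, $b=\psi_I(u)T_x$ and $r=\|\nu_x\|$. Then $\Theta(b)=\sum_{m\ge0}f_mv^{-m}$ is a finite sum, with $f_0\in F_r$ and $f_m\in F_{<r}$ for $m>0$.*

*Proof.* Let $\nu$ be as in Lemma 2.2. By that lemma and Proposition 3.1, every eigenvalue of $b$ on $E_v$ has the form
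$$\kappa\,v^{(\eta,\nu)},\qquad\kappa\in k^\times,\quad\log|\kappa|=(\xi,\nu),\quad(\eta,\nu)\le0,\tag{3}$$
where $\eta$ and $\xi$ belong to some weight $\omega$. The trace of $b$ lies in $k(v)$, so it lies in $k[v^{-1}]$.

Write $\Theta(b)=\sum_{m\in\mathbb Z}f_mv^{-m}$. The $f_m$ lie in a finite-dimensional subspace of $F$, whose elements are separated by finitely many test modules. Hence $f_m=0$ for $m<0$ and for $m\gg0$.

The value $f_m(E)$ is the sum of those $\kappa$ in (3) with $(\eta,\nu)=-m$. By the Cauchy–Schwarz inequality, $f_0\in F_r$. If $r=0$, there are no terms with $m>0$.

Suppose $r>0$. Consider the finitely many subspaces $U\subset V$ that are spanned by coroots and are not orthogonal to $\nu$. Let $r'$ be the largest norm of the orthogonal projection of $\nu$ onto any of the $U^\perp$. Then $r'<r$.

If $(\eta,\nu)\ne0$, then $V_\omega$ is one of these subspaces, because $\eta\in V_\omega$. Since $\xi\in V_\omega^\perp$, we get $(\xi,\nu)\le r'\rho(E)$. Thus $f_m\in F_{r'}$ for $m>0$. ∎

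Let $g_O\in F$ be the class of $\phi_1(w_O)$. The next lemma is a quantitative form of the density theorem for $W$ (compare [HN, CH]).

**Lemma 4.2.** *Let $g=\sum_O\alpha_Og_O$ be a finite sum with $\alpha_O\in\mathbb C$ not all zero, and let $r=\max\{r_O:\alpha_O\ne0\}$. Then $g\notin F_{<r}$.*

*Proof.* Choose $O_0$ with $\alpha_{O_0}\neq0$ and $r_{O_0}=r$. Let $\nu$ be the Newton vector of $w_{O_0}$, and put $W_\nu=X\rtimes\operatorname{Stab}_{W_0}(\nu)$. Every element with Newton vector $\nu$ lies in $W_\nu$. Choose a set $Y\ni1$ of representatives for $W/W_\nu$, and put
$$h=\sum_O\alpha_O\sum_{\substack{y\in Y\\ \nu_{y^{-1}w_Oy}=\nu}}y^{-1}w_Oy\ \in\mathbb CW_\nu.$$
In $(\mathbb CW)_\natural$, the coefficient of $O_0$ in $h$ is a positive multiple of $\alpha_{O_0}$. So $h$ is nonzero in $(\mathbb CW_\nu)_\natural$.

Each conjugacy class of $W_\nu$ is a finite union of cosets of subgroups of $X$. Each subgroup $X'\subset X$ equals $\bigcap_n(X'+nX)$. So finitely many distinct classes remain distinct in $W_\nu/nX$ for a suitable $n$. Hence this finite group has a complex representation $U$ with $\operatorname{tr}(h,U)\ne0$.

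If $w\in W_\nu$ has translation part $\mu$, then $(\nu_w,\nu)=(\mu,\nu)$. So $w\mapsto\epsilon^{-(\nu_w,\nu)}$ is a character of $W_\nu$. Twist $U\otimes k$ by this character and induce to $W$, obtaining a module $M$. Every $X$-weight of $M$ has its vector $\xi$ in $W_0\nu$.

If $\|\nu'\|\le r$, then $(\nu',\nu)\le r^2$, with equality only for $\nu'=\nu$. The induced character formula therefore gives
$$\sum_O\alpha_O\operatorname{tr}(w_O,M)=\operatorname{tr}(h,U)\,\epsilon^{-r^2}+\text{higher powers of }\epsilon.$$

Apply Lemma 2.1(a), with $\zeta=1$, to the composition factors of $M$. A central character of $kW$ determines the $W_0$-orbit of the $X$-weights. So the character of $M$ is an integer combination of characters of modules $E_1$ with $\rho(E)=r$. By the ultrametric inequality, one of these satisfies $g(E)\neq0$ and $\log|g(E)|\ge r^2=r\rho(E)$. Hence $g\notin F_{<r}$. ∎

**Theorem 4.3.** *We have $F=J_\natural$. The classes of the elements $\phi(b_O)$ form a $\mathbb C[v^{-1}]$-basis of $J_\natural\otimes\mathbb C[v^{-1}]$.*

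*Proof.* **Step 1: the $b_O$ span $(H_K)_\natural$.** Let $U_r\subset(H_K)_\natural$ be the $K$-span of the finitely many $T_{w_O}$ with $r_O\le r$. Each $T_{w_O}=T_uT_x$ is a $K$-combination of the elements $\psi_I(u')T_x$ with $u'\in W_I$. By Lemma 4.1, $\Theta(U_r)\subset F_r\otimes K$.

By Lemma 4.2, the $g_O$ with $r_O>r$ are linearly independent modulo $F_r$. They are the values at $v=1$ of the corresponding $\Theta(T_{w_O})$, so the latter are independent modulo $F_r\otimes K$. Together with (HN), this gives
$$U_r=\Theta^{-1}(F_r\otimes K).$$
Thus $b_O\in U_r$ whenever $r_O\le r$. These $b_O$ are independent, because $\Theta(b_O)$ specializes to $g_O$. By counting dimensions, they span $U_r$.

**Step 2: constant terms.** Let $f_O$ be the constant term of $\Theta(b_O)$. Setting $v=1$ in Lemma 4.1 gives $f_O-g_O\in F_{<r_O}$. So Lemma 4.2 also holds with $f_O$ in place of $g_O$. In particular the $f_O$ are linearly independent. Consequently, for finite sums with $\alpha_O\in K$,
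$$\deg\sum_O\alpha_O\Theta(b_O)=\max_O\deg\alpha_O.\tag{4}$$

Given $j\in J$ and $n\ge1$, truncate $\phi^{-1}(j)$ to obtain $h_n\in H$ with $\deg(\phi(h_n)-j)\le-n$. By Step 1,
$$h_n=\sum_O\alpha_{O,n}b_O\quad\text{in }(H_K)_\natural.\tag{5}$$
By (4), all $\alpha_{O,n}$ have degree at most $0$. Apply $\Theta$ and take constant terms. This expresses the image of $j$ in $F$ as a combination of the $f_O$.

So the $f_O$ form a basis of $F$. By Lemma 4.2 for the $f_O$, the subspace $F_{<r}$ is spanned by those with $r_O<r$.

**Step 3: triangularity.** Lemma 4.1 now says that
$$\Theta(b_O)\in f_O+\sum_{r_{O'}<r_O}v^{-1}\mathbb C[v^{-1}]\,f_{O'}.$$
For each $r$, this is a finite unitriangular system on the classes with $r_O\le r$. Hence the $\Theta(b_O)$ form a basis of $F\otimes\mathbb C[v^{-1}]$.

**Step 4: $J_{\rm null}=[J,J]$.** Let $j\in J_{\rm null}$. Then $\deg\Theta(h_n)\le-n$, so (4) gives $\deg\alpha_{O,n}\le-n$.

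There are only finitely many elements $\psi_I(u)$. So by (J1) there is a constant $C\geq0$ with $\deg\phi(b_O)\le C$ for all $O$. By (5), the image of $\phi(h_n)$ in $J_\natural((v^{-1}))$ has degree at most $C-n$. Its constant term is the class of $j$. Taking $n>C$ shows that $j\in[J,J]$. ∎

## 5. Proofs of Theorems A and B

*Proof of Theorem A.* Since $\Delta b_O\in H$, Theorem 4.3 gives
$$\Delta\cdot(J_\natural\otimes A)\subset\phi_\natural(H_\natural).\tag{6}$$
The map $\sigma$ is a trace and $\sigma\circ\phi=\tau$, so $\Delta\,\sigma(J\otimes A)\subset A$. By (1),
$$\Delta\,a_{x,w}\in A\cap\mathbb Z((v^{-1}))=\mathbb Z[v^{\pm1}].$$

Conversely, let $\chi$ be an irreducible character of some $H_I\otimes_AK$ with $W_I$ finite. Choose a primitive idempotent $p\in\mathbb CW_I$ with $\chi(\psi_I(p))=1$.

Apply Lemma 4.1 to the triples $(I,u,1)$, for which $r=0$. Since $F=J_\natural$, it shows that the class of $\phi(\psi_I(p))$ in $J_\natural\otimes K$ does not depend on $v$. It therefore equals the class of $\phi_1(p)\in J$. Hence
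$$\sigma(\phi_1(p))=\tau(\psi_I(p))=1/\mathsf s_\chi.$$
As $A$ is a principal ideal domain, the elements $1/\mathsf s_\chi$ generate $\Delta^{-1}A$. Thus
$$\sum_{x,w}A\,a_{x,w}=\sigma(J\otimes A)=\Delta^{-1}A.\tag{7}$$

Now let $L=\ell$. Every Schur element of $H_I$ divides the Poincaré polynomial $P_I(q)$ of $W_I$ in $A$, because generic degrees are polynomials [GP, §9.3].

Taking linear parts embeds $W_I$ in $W_0$ as a reflection subgroup. So $\mathbb C[V]^{W_I}$ is a finite free graded module over $\mathbb C[V]^{W_0}$. Its graded rank is $P/P_I$, so $P_I$ divides $P$.

Finally, $P(q)$ is the Schur element of the character $T_s\mapsto v$ of the Hecke algebra of $W_0$. Hence $\Delta=P(q)$. ∎

**Example.** In type $\tilde C_2$, give the three nodes the weights $5,1,5$. A one-dimensional character of a parabolic subalgebra of type $B_2$ has Schur element $(1+q^5)(1+q^{-1})(1+q^4)$. So some $a_{x,w}$ has a pole where $q$ is a primitive eighth root of unity. The weighted Poincaré polynomial $(1+q^5)(1+q)(1+q^6)$ does not vanish there. Thus for unequal parameters, no power of the Poincaré polynomial need clear the denominators.

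*Proof of Theorem B.* (1) The $T_{w_O}$ span $H_\natural$. Their images under $\phi_\natural$ are independent, since they specialize to the $g_O$. So $\phi_\natural$ is injective.

By (6), $\Delta$ kills the cokernel $Q$. If $\alpha\in A$ kills $Q$, then $\alpha\,\sigma(J\otimes A)\subset A$, and (7) gives $\Delta\mid\alpha$.

(2) By part (1), $\phi_\natural$ is an isomorphism after inverting $\Delta$. Cocentres commute with specialization, which settles the case $\Delta(\zeta)\ne0$.

Suppose the specialized map is onto, so that $Q=(v-\zeta)Q$. If $\Delta(\zeta)=0$, then $\Delta/(v-\zeta)$ kills $Q$, contradicting part (1).

(3) By Lemma 2.1(b), it suffices to show that every simple $J$-module $E$ is good at $\zeta$. If $E$ is not good, all composition factors of $E_\zeta$ have $\mathbf a$-value less than $\mathbf a(E)$. By Lemma 2.1(a), the character of $E_\zeta$ is then a combination of characters of modules $E'_\zeta$ with $\mathbf a(E')<\mathbf a(E)$. By part (2), the same relation holds between characters of $J$. This contradicts the linear independence of irreducible characters. ∎

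## 6. Individual cells in type $\tilde A$

Let $W$ have type $\tilde A_{n-1}$, with $L=\ell$. Let $\tilde H$ and $\tilde J$ be the algebras of the extended group $\mathbb Z^n\rtimes S_n=W\rtimes\mathbb Z$ of $\mathrm{GL}_n$. Write $J_\lambda\subset\tilde J_\lambda$ for the summands of $J\subset\tilde J$ attached to $\lambda$.

For $q$ a prime power and $z$ in the compact torus $\mathbb T^l$, let $\pi_{\lambda,z}$ be the module of Iwahori invariants of the representation of $p$-adic $\mathrm{GL}_n$ unitarily induced from $\boxtimes_i(\mathrm{St}_{\lambda_i}\otimes z_i^{\operatorname{val}\det})$. We use two known results.

**(G1)** ([L1, IV], [X1]; see also [D2, BKK].) The algebra $\tilde J_\lambda$ is a matrix algebra over the ring $R_\lambda$ of Laurent polynomials in $z_1,\dots,z_l$ invariant under the permutations preserving $\lambda$. The $t_d$ are the diagonal matrix units. Evaluation at $z$ gives a simple module whose pullback along $\phi_{\sqrt q}$ is $\pi_{\lambda,z}$.

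**(G2)** ([AP], as recalled in [D1, §2].) There are $\kappa_\lambda>0$ and $e_\lambda\in\mathbb Z$, independent of $q$, such that for $v=\sqrt q$ and $h\in\tilde H$,
$$\tau(h)=(q-1)^n\sum_\lambda\kappa_\lambda v^{e_\lambda}\int_{\mathbb T^l}\operatorname{tr}(h,\pi_{\lambda,z})\,\mathcal K_\lambda(z)\,dz.$$
Here $dz$ is normalized Haar measure, and
$$\mathcal K_\lambda=\prod_i\frac1{1-q^{-\lambda_i}}\prod_{i<j}\Gamma_{ij},\qquad\Gamma_{ij}=\frac{(z_i-v^{\lambda_i-\lambda_j}z_j)(z_i-v^{\lambda_j-\lambda_i}z_j)}{(z_i-v^{\lambda_i+\lambda_j}z_j)(z_i-v^{-\lambda_i-\lambda_j}z_j)}.$$

*Proof of Theorem C.* For $f\in A[z_1^{\pm1},\dots,z_l^{\pm1}]$ and $v>1$, put $\Lambda(f)=\int f\,\mathcal K_\lambda\,dz$.

**Step 1: evaluating $\Lambda$.** Cauchy's determinant identity gives
$$\mathcal K_\lambda=\det\left(\frac1{1-u_{ij}}\right)_{1\le i,j\le l},\qquad u_{ij}=v^{-\lambda_i-\lambda_j}\frac{z_j}{z_i}.$$
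This form of the density is familiar from the spectral theory of the $q$-boson system [BCPS].

For a cycle $C$ with edges $i\to j$, we have $\prod_{i\to j}u_{ij}=q^{-\lambda(C)}$. Expanding in geometric series gives
$$\prod_{i\to j}\frac1{1-u_{ij}}=\frac{\Sigma_C}{1-q^{-\lambda(C)}},\qquad\Sigma_C=\sum_{\substack{(n_{ij})\\ \min n_{ij}=0}}\ \prod_{i\to j}u_{ij}^{n_{ij}},$$
where the $n_{ij}$ are nonnegative integers indexed by the edges. Each Laurent monomial of total degree zero in the variables of $C$ occurs exactly once in $\Sigma_C$, with a power of $v$ as its coefficient. Writing $\operatorname{CT}$ for the constant term in $z$, we obtain
$$\Lambda(f)=\sum_{\pi\in S_l}\operatorname{sgn}(\pi)\,\frac{\operatorname{CT}\big(f\prod_C\Sigma_C\big)}{\prod_C(1-q^{-\lambda(C)})},\tag{8}$$
where $C$ runs over the cycles of $\pi$. Every numerator lies in $A$, so $\Lambda(f)\in K$.

**Step 2: reduction to $\Lambda$.** Let $j\in J_\lambda$, with matrix trace $f_j\in R_\lambda$. By (6), there is $h\in H$ with $\phi(h)\equiv\Delta j$ modulo commutators. Applying (G1) and (G2) to $h$ gives
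$$\sigma(j)=\kappa_\lambda v^{e_\lambda}(q-1)^n\Lambda(f_j).$$
This holds for all prime powers $q$, hence in $K$.

Scaling $z$ amounts to twisting by a character of $(W\rtimes\mathbb Z)/W$. So the $f_j$ are exactly the elements of $R_\lambda$ that are homogeneous of degree zero. The functional $\Lambda$ kills homogeneous elements of other degrees, and it is invariant under the permutations preserving $\lambda$. Hence (1) becomes
$$\sum_{x\in W,\ w\in\mathbf c_\lambda}A\,a_{x,w}=(q-1)^n\,\Lambda\big(A[z_1^{\pm1},\dots,z_l^{\pm1}]\big).\tag{9}$$

By (8), poles in $\mathbb C^\times$ occur only at roots of unity. There is none at $q=1$, because $l\le n$. If $\zeta^2$ is a primitive $m$-th root of unity with $m\ge2$, then (8) shows that the pole at $v=\zeta$ has order at most $p=p_m(\lambda)$.

**Step 3: the order $p$ is attained.** Choose disjoint nonempty sets $B_1,\dots,B_p$ with $m\mid\lambda(B_a)$. Since $p$ is maximal, no proper nonempty subset of any $B_a$ has sum divisible by $m$. For the same reason, $m\nmid\lambda_i$ for $i$ outside all the $B_a$. Let $\Pi$ be the partition of $\{1,\dots,l\}$ into the $B_a$ and the remaining singletons.

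Let $G$ and $G'$ be the products of the numerators and of the denominators of those $\Gamma_{ij}$ with $i,j$ in different blocks of $\Pi$. Then
$$G'\mathcal K_\lambda=G\prod_{B\in\Pi}\mathcal K_B,$$
where $\mathcal K_B$ is the principal minor of the Cauchy determinant indexed by $B$. Let $G^*$ be the Laurent polynomial over $\mathbb C$ that agrees on $\mathbb T^l$ with the complex conjugate of $G|_{v=\zeta}$. We show that
$$\Lambda(G^*G')=\operatorname{CT}\Big(G^*G\prod_{B\in\Pi}\mathcal K_B\Big)$$
has a pole of order $p$ at $\zeta$.

For a remaining singleton, $\mathcal K_{\{i\}}=(1-q^{-\lambda_i})^{-1}$ is regular and nonzero at $\zeta$. For $B=B_a$, only the cyclic permutations of $B$ contribute a pole. So, coefficient by coefficient,
$$\lim_{v\to\zeta}(1-q^{-\lambda(B)})\,\mathcal K_B=(-1)^{|B|-1}\sum_C\Sigma_C|_{v=\zeta},$$
where $C$ runs over the cycles with support $B$. The series $\Sigma_C|_{v=\zeta}$ is the Fourier series of the uniform probability measure on the circle in $\mathbb T^B$ defined by $u_{ij}=1$ for all edges of $C$.

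It follows that
$$\lim_{v\to\zeta}\Lambda(G^*G')\prod_{a=1}^p(1-q^{-\lambda(B_a)})=c\int\big|G|_{v=\zeta}\big|^2\,d\mathfrak m,\qquad c\ne0.$$
Here $\mathfrak m$ is a nonempty sum of uniform measures on cosets of the subtorus where $z$ is constant on each block of $\Pi$. Each linear factor of $G$ involves variables from two different blocks, so $G|_{v=\zeta}$ vanishes identically on none of these cosets. The integral is therefore positive. By (9), the theorem follows. ∎

For $\lambda=(1^n)$ the theorem gives $P(q)$, and for $\lambda=(n)$ it gives $1+q+\dots+q^{n-1}$. For $\lambda=(2,2)$ it gives $(1+q)^2(1+q^2)$, in agreement with the example computed in [D1].

The following is Conjecture 1 of [D1] for $\mathrm{GL}_n$. The twisted standard modules in that conjecture are the pullbacks $E_\zeta$.

**Corollary 6.1.** *Let $\zeta^2$ be a root of $P$. Suppose that no $a_{x,w}$ with $w\in\mathbf c_\lambda$ has a pole at $v=\zeta$. Then for each simple $\tilde J_\lambda$-module $E$, the module $E_\zeta$ has a unique simple quotient $M(E)$. Moreover $\mathbf a(M(E))=\mathbf a(E)$, and $M(E)$ determines $E$.*

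*Proof.* Let $m$ be the order of $\zeta^2$. By Theorem C, $p_m(\lambda)=0$. In particular no part of $\lambda$ is repeated $m$ times.

Put $\mathbf c=\mathbf c_\lambda\cap S_n$. This is the two-sided cell of $S_n$ containing the longest element of the Young subgroup of the transposed partition. By Dipper–James [DJ], and the comparison of the Murphy and Kazhdan–Lusztig bases [Ge], the bilinear form of its cell module is nonzero at $\zeta$. That is, $h_{x,y,y'}(\zeta)\ne0$ for some $x,y,y'\in\mathbf c$.

By (J3), $\phi_\zeta(c_x)t_y$ is then a nonzero element of the simple algebra $\operatorname{span}\{t_w:w\in\mathbf c\}$. This algebra acts faithfully on $E$, because by (G1) its idempotents $t_d$ act nontrivially. So $E$ is good at $\zeta$. Lemma 2.1(b), whose proof applies unchanged to the extended group, gives the result. ∎
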